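\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\pr}{pr}

\title{Stable Cohomotopy Seiberg--Witten Invariants of Connected Sums with Any Number of Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the stable cohomotopy Seiberg--Witten invariant of a connected sum of almost complex 4-manifolds with $b^+>0$ is non-zero, for arbitrary first Betti numbers. The criterion disproves the four-summand conjectures of Xu and of Ishida and Sasahira, shows that five summands always give zero, and corrects the congruence in Bauer's four-summand theorem. We then show that the limit of four summands can be overcome on finite coverings: under a condition on the fundamental groups, an equivariant version of the invariant is non-zero for any number of summands. As an application we compute the Yamabe invariant of every connected sum of products of surfaces of genus at least two.
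\end{abstract}

\tableofcontents

\section{Introduction and the main results}

\subsection{The theorems of Bauer and of Ishida and Sasahira}

Throughout, 4-manifolds are smooth, closed and oriented. They are connected, except possibly for covering spaces.

Bauer and Furuta \cite{BF} attach to a 4-manifold $X$ with a spin$^c$ structure $\s$ a class $BF(X,\s)$ in an $S^1$-equivariant stable cohomotopy group of the Picard torus $\Pic(X)$. If this class is non-zero, the Seiberg--Witten equations have a solution for every metric. Unlike the integer invariant $SW(X,\s)$, it can survive a connected sum of manifolds with $b^+>0$. Bauer \cite{B} studied it for sums of almost complex manifolds with $b_1=0$, and found non-zero values for up to four summands.

After special cases due to Furuta--Kametani--Matsue--Minami and to Xu, which are reviewed in \cite{IS}, Ishida and Sasahira treated two and three summands with arbitrary $b_1$. For a basis $e_i$ of $H^1(X;\Z)$, consider the integers
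\[
S^{ij}(\s)=\tfrac12\langle c_1(\s)e_ie_j,[X]\rangle,\qquad
Q^{ijkl}(X)=\langle e_ie_je_ke_l,[X]\rangle .
\]
Call $(X,\s)$ \emph{admissible} if $\s$ comes from an almost complex structure, $SW(X,\s)$ is odd, $b^+(X)-b_1(X)\equiv3\pmod 4$, and every $S^{ij}(\s)$ is even.

\begin{thm}[\cite{IS}]\label{old}
A connected sum of two or three admissible pairs with $b^+>1$ has non-zero invariant $BF$.
\end{thm}

Three questions about longer sums are left open in \cite{IS}.
\begin{itemize}
\item Xu conjectured that $X_1\#X_2\#X_3\#T^4$ has a non-zero invariant when each $X_m$ is either $T^4$ or admissible with $b_1=0$.
\item Ishida and Sasahira conjectured the same for any four admissible summands with $b^+>1$ and $b_1>0$.
\item They asked whether five or more such summands can give a non-zero invariant.
\end{itemize}

\subsection{The main results}

Our first result is a necessary and sufficient condition, valid for every number of summands.

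\begin{main}\label{A}
Let $n\ge2$. For $m=1,\dots,n$, let $X_m$ be a 4-manifold with $b^+(X_m)\ge1$, and let $\s_m$ come from an almost complex structure on $X_m$. Put $X=\#X_m$ and $\s=\#\s_m$. Then $BF(X,\s)\ne0$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] $n\le4$.
\item[(ii)] Every $(X_m,\s_m)$ is admissible.
\item[(iii)] If $n=4$, then $b^+(X)-b_1(X)\equiv12\pmod{16}$, and all the numbers $S^{ij}(\s_m)$ and $Q^{ijkl}(X_m)$ are divisible by $8$.
\end{enumerate}
If $b^+(X_m)=1$, the number $SW(X_m,\s_m)$ may be taken in either chamber.
\end{main}

\begin{cor}\label{conj}
Both conjectures above are false, and the question has a negative answer. In particular, the invariants of $3K3\#T^4$ and of $\#^4T^4$ vanish for every spin$^c$ structure. On the other hand, the sum of four primary Kodaira surfaces has a non-zero invariant, and so do certain sums of four surfaces of general type with $b_1$ arbitrarily large.
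\end{cor}

When $b_1(X)=0$, condition (iii) reads $b^+(X)\equiv12\pmod{16}$. The condition printed in \cite[Corollary 1.6]{B}, and repeated in \cite{IS,KKNY}, is $b^+(X)\equiv4\pmod8$. That condition is necessary but not sufficient. For example, $3K3\#E(6)$ has $b^+=20$, and Lemma \ref{vanish} gives an explicit null-bordism of its moduli space. Our congruence agrees with the order $\gcd(24,d)$ of the relevant group in \cite[Lemma 3.5]{BF}.

By Theorem \ref{A}, the ordinary invariant cannot detect more than four such summands. Our second result shows that the equations on a finite covering can detect any number. A $G$-covering of $X$ gives a $G\times S^1$-equivariant invariant $BF^G(X,\s)$, described in Section \ref{cover}. Invariants of this kind were introduced by Szymik \cite{Sz}, who observed that they might carry more information than the ordinary ones.

\begin{main}\label{B}
Let $n\ge2$, let $p>n$ be a prime, and put $G=(\Z/p)^{n-1}$. Let $X_1,\dots,X_n$ be symplectic 4-manifolds with $b^+(X_m)>b_1(X_m)$ such that
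\begin{enumerate}
\item[(H)] each $X_m$ has a connected $G$-covering $\tilde X_m\to X_m$ that induces an isomorphism on $H^1(\,\cdot\,;\Z)$.
\end{enumerate}
Let $\chi_1=1$, and let $\chi_2,\dots,\chi_n$ be a basis of $\mathrm{Hom}(G,S^1)$. Let $\s_m$ be the canonical spin$^c$ structure of $X_m$, twisted by the flat line bundle of $\chi_m$. Let $N$ be a 4-manifold with $b^+(N)=0$, with the trivial $G$-covering and a spin$^c$ structure $\mathfrak t$ such that $c_1(\mathfrak t)^2=-b_2(N)$. Then
\[
BF^G\big((\#X_m)\#N,\ (\#\s_m)\#\mathfrak t\big)\ne0 .
\]
\end{main}

No congruence on the Betti numbers is needed here. Hypothesis (H) can often be arranged by first passing to another finite covering. This leads to the following computation of the Yamabe invariant $\mathcal Y$.

\begin{main}\label{C}
Let $n\ge2$, let $X_1,\dots,X_n$ be minimal complex surfaces of general type, and let $b^+(N)=0$. Assume either that {\rm(H)} holds for some prime $p>n$, or that each $\pi_1(X_m)$ has a finite index subgroup isomorphic to a product of two orientable surface groups of genus at least two. Then every metric on $M=(\#X_m)\#N$ satisfies
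\[
\int_M s^2\,d\mu\ \ge\ 32\pi^2\sum c_1^2(X_m).
\]
If $N$ has a metric of non-negative scalar curvature, then $\mathcal Y(M)=-4\pi\sqrt{2\sum c_1^2(X_m)}$. In particular, for all $n$ and all $g_m,h_m\ge2$,
\[
\mathcal Y\big(\#_{m=1}^n\Sigma_{g_m}\times\Sigma_{h_m}\big)=-16\pi\sqrt{\textstyle\sum(g_m-1)(h_m-1)} .
\]
\end{main}

The method of Ishida and LeBrun \cite{IL} is limited to four summands. For products of surfaces, \cite{IS} requires at most three summands and odd genera.

Section \ref{prelim} describes the invariant by twisted framed bordism, and Section \ref{proofA} proves Theorem \ref{A}. The expression of the invariant by powers of the Hopf map follows \cite{B}, and their detection by spin bordism follows \cite{IS}. A null-homotopy may pass through reducible configurations when $b^+\le b_1+1$. The proof of Theorem \ref{old} in arXiv:0804.3452 does not address this, so we account for reducibles explicitly and do not use that theorem. Section \ref{proofB} proves Theorem \ref{B}. Section \ref{apps} contains the applications, and Section \ref{final} states what remains open.

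\section{Finite dimensional approximation and twisted framed bordism}\label{prelim}

\subsection{The Seiberg--Witten map}

Let $T=\Pic(X)$, and let $\xi\in K(T)$ be the index of the family of Dirac operators. Let $d$ be its complex rank. The class $BF(X,\s)$ is represented by a finite dimensional approximation
\[
f:V=V_\C\oplus V_\R\longrightarrow W=W_\C\oplus W_\R
\]
of the Seiberg--Witten map. Here $V$ is a bundle over $T$, $W$ is a vector space, $V_\C-W_\C=\xi$, and $W_\R=V_\R\oplus H^+(X)$. The circle acts by scalars on the complex parts and trivially on the real parts. As in \cite{BF}, we suspend by copies of $\R$ and $\C$.

The expected dimension of the moduli space is $2d+b_1-b^+-1$. It is zero exactly when $\s$ comes from an almost complex structure. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The class does not depend on the metric or the perturbation. It is zero if the equations have no solution for some choice of these \cite{BF}.
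\item[(F2)] If the zero set of the perturbed map is cut out transversally, then every sufficiently large approximation has an equivariantly diffeomorphic, transverse zero set. This follows from properness and the implicit function theorem.
\item[(F3)] $BF(X_1\#X_2,\s_1\#\s_2)=BF(X_1,\s_1)\wedge BF(X_2,\s_2)$ \cite[Theorem 1.1]{B}.
\item[(F4)] By the families index theorem (cf.\ \cite{LL}), $\ch\xi=d+c+q$ with $c\in H^2(T;\Z)$ and $q\in H^4(T;\Z)$. In the standard bases, the coefficients of $c$ and $q$ are $\pm S^{ij}(\s)$ and $\pm Q^{ijkl}(X)$.
\end{enumerate}

For a torus, $\ch$ maps $K(T)$ isomorphically onto $H^{\rm even}(T;\Z)$, and $K(T)$ is spanned by line bundles.

\subsection{An exact sequence}

Let $B$ be a finite connected complex. Let $\xi=\C^r-E\in K(B)$ have rank $d$, where $E$ is a vector bundle. Put
\[
\Pi_j(B,\xi)=\mathop{\rm colim}_{a,b}\ \big[(\R^{j+a}\oplus\C^{r+b})^+,\ \mathrm{Th}(E\oplus\R^a\oplus\C^b)\big]^{S^1}.
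\]
Since a torus is parallelizable, Atiyah duality identifies the group containing $BF(X,\s)$ with $\Pi_{b_1-b^+}(T,\xi)$.

Let $H=\cO(1)$ on $\CP^\infty$, and put $x=c_1(H)$. Let $F_k(B,\xi)$ be the bordism group of closed $k$-manifolds $M$ with a map to $B\times\CP^\infty$ and a stable real isomorphism between $TM$ and the pullback of $\xi\otimes H$. These groups form a module over the stable stems $\pi_*$. We write $u$ for the class of a point, which generates $F_0\cong\Z$. Recall that $\pi_1$ and $\pi_2$ are generated by the elements $\eta$ and $\eta^2$ of order two, that $\pi_3=\Z/24$ is generated by $\nu$, and that $\eta^3=12\nu$ and $\eta^4=0$.

\begin{lem}\label{exact}
For $k=j+2d-1$ there is an exact sequence
\[
\Omega^{\rm fr}_{j+1}(B)\xrightarrow{\ \partial\ }F_k(B,\xi)\xrightarrow{\ \iota\ }\Pi_j(B,\xi).
\]
It is natural in $B$ and, up to sign, $\pi_*$-linear. If $Y\to B$ is a framed manifold and $\xi|_Y=\C^\ell-E'$ with $\ell\ge0$, then $\partial Y$ is, up to sign, the zero locus of a transverse section of $E'\otimes H$ over $Y\times\CP^{\ell-1}$. If an approximation $f$ has a transverse zero set $P$ on which $S^1$ acts freely, then $BF(X,\s)=\iota[P/S^1]$.
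\end{lem}

\begin{proof}
Smash the target with the cofibration $S(\C^\infty)_+\to S^0\to(\C^\infty)^+$. For the first term, the preimage of the zero section lies in the free part of the source. Transversality therefore holds, and the Pontryagin--Thom construction gives $F_k$. The third term is non-equivariantly contractible, and the source is free away from its fixed set. Homotopy classes are then determined by restriction to fixed sets, which gives $\Omega^{\rm fr}_*(B)$.

By naturality, $\partial Y$ can be computed with $B=Y$. The connecting map collapses $(\C^\ell)^+$ onto $\Sigma S(\C^\ell)_+$, and it sends $Y\times S(\C^\ell)$ to the zero section of $E'$. Perturbing this map and dividing by $S^1$ gives the stated zero locus. Finally, duality identifies $f^{-1}(0)$ with the preimage of the zero section.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

\subsection{The class of a connected sum}

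In the situation of Theorem \ref{A}, the index on $X_m$ has rank $d_m=\frac12\big(1-b_1(X_m)+b^+(X_m)\big)$.

\begin{lem}\label{product}
$BF(X,\s)=\prod_{m\ge1} SW(X_m,\s_m)\cdot\prod_{m\ge2}(d_m+1)\cdot\iota(\eta^{n-1}u)$.
\end{lem}

\begin{proof}
Since $b^+(X_m)\ge1$, a generic perturbation makes the moduli space of $X_m$ finite, regular and irreducible. By (F2), there is an approximation $f_m$ whose zero set is a transverse union of free orbits. Their number is congruent to $SW(X_m,\s_m)$ modulo $2$. By (F3), $BF(X,\s)$ is represented by $\prod f_m$.

Choose one orbit $P_m$ for each $m$. The quotient $(\prod P_m)/S^1$ is identified with the slice $\{\mathrm{pt}\}\times P_2\times\dots\times P_n$. This slice lies over a point of $T$, and $H$ is trivialized on it. Its class is thus $u$ times the product of the circles $P_2,\dots,P_n$, framed by the derivatives $df_m$.

By equivariance, the framing of $P_m$ differs from the Lie group framing by the loop of scalars acting on a virtual complex space of dimension $d_m$. This loop is $d_m$ times the generator of $\pi_1(SO)$. So $P_m$ represents $(d_m+1)\eta$. Now sum over all choices of orbits.
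\end{proof}

The theorem will follow from the next statement, which occupies the next two subsections.

\begin{prop}\label{key}
Let $T$ be a torus, and let $\xi\in K(T)$ satisfy $\ch\xi=d+c+q$ as in {\rm(F4)}. For $k=1,2$, the class $\iota(\eta^ku)$ is non-zero if and only if $d$ and $c$ are even. The class $\iota(\eta^3u)$ is non-zero if and only if $d$, $c$ and $q$ are divisible by $8$.
\end{prop}

\subsection{Vanishing}

\begin{lem}\label{vanish}
If $d$ or $c$ is not even, then $\eta u=0$. If one of $d,c,q$ is not divisible by $8$, then $\eta^3u=0$.
\end{lem}

\begin{proof}
Let $Z$ be a closed, connected, stably parallelizable $r$-manifold mapping to $T\times\CP^\infty$. Suppose that $\xi\otimes H$ is stably trivial as a real bundle outside a disc in $Z$, with obstruction $o\in\pi_r(BO)$. The complement of the disc is then a null-bordism for $\pm J(o)u$, where $J$ is the $J$-homomorphism.

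We have $c_1(\xi\otimes H)=c+dx$. If this class is not even, take for $Z$ a suitable coordinate 2-torus in $T$, or $\CP^1$. This gives $\eta u=0$.

Otherwise $\xi\otimes H$ is spin. On a 4-manifold it is then trivial outside a disc, and
\[
o=\int_Z\tfrac12p_1(\xi\otimes H)=\int_Z\big(q+cx+\tfrac12dx^2\big),\qquad J(o)=\pm o\nu .
\]
Taking $Z=T^4\subset T$ realizes each coefficient of $q$ as $o$. Taking $Z=T^2\times\CP^1$ realizes each coefficient of $c$. Taking $Z=S^2\times S^2$ over a point of $T$, with $x$ the sum of the two generators, gives $o=d$. If one of these numbers is not divisible by $8$, then $\gcd(o,24)$ divides $12$, and so $12\nu u=0$.
\end{proof}

The effect of $\nu$ on homology 4-tori was noticed by Qiu \cite{Qiu}, in a non-equivariant problem about families.

\subsection{Non-vanishing}

We first replace the torus by a product of spheres. Let $B$ be a product of 2-spheres and 4-spheres, with cohomology generators $x_a$ and $y_b$ respectively. Define $\xi_{\alpha,\gamma}\in K(B)$ by
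\[
\ch\xi_{\alpha,\gamma}=d-\alpha\sum x_a+\gamma\sum y_b .
\]
Suppose that $\alpha$ divides $c$ and $\gamma$ divides $q$. Take one sphere for each coordinate 2-torus and each coordinate 4-torus of $T$. Projection to these subtori, followed by maps of suitable degrees, gives a map $T\to B$ that pulls $\xi_{\alpha,\gamma}$ back to $\xi$.

By Lemma \ref{exact}, it is now enough to show that $\eta^ku$ is not in the image of $\partial$ over $B$. For $k=1,2$ we take $(\alpha,\gamma)=(2,1)$, with $d$ even. For $k=3$ we take $(\alpha,\gamma)=(8,8)$, with $8\mid d$.

In both cases $B\times\CP^\infty$ is simply connected and $\xi_{\alpha,\gamma}\otimes H$ has a unique spin structure. So there is a homomorphism $F_k\to\Omega_k^{\rm spin}$, which is non-zero on $\eta u$ and on $\eta^2u$. For $k=2$ we denote it by $\Arf:F_2\to\Z/2$.

As a $\pi_*$-module, $\Omega_*^{\rm fr}(B)$ is generated by the subproducts
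\[
Y_{IJ}=\prod_{a\in I}S^2\times\prod_{b\in J}S^4
\]
with their standard framings. On $Y_{IJ}$ we have
\[
\xi_{\alpha,\gamma}=\C^\ell-E,\qquad \ell=d+|I|+2|J|,\qquad E=\bigoplus_{a\in I}\cO_a(\alpha)\oplus\bigoplus_{b\in J}V_b ,
\]
where $V_b$ has rank two and $c_2(V_b)=\gamma y_b$. If $\ell\le0$, then $-\xi_{\alpha,\gamma}$ is an actual bundle on $Y_{IJ}$, so $\partial Y_{IJ}=0$. Otherwise $\partial Y_{IJ}$ has degree $2\ell-2$. Only two cases matter in degrees $k\le3$.
\begin{itemize}
\item $\ell=1$. Then $|I|$ is odd. The Euler number of $E$ gives $\partial Y_{IJ}=\pm\alpha^{|I|}\gamma^{|J|}u$, which is a multiple of $\alpha u$.
\item $\ell=2$. Then $|I|$ is even. Up to sign, $\partial Y_{IJ}$ is a surface in $Y_{IJ}\times\CP^1$ that is Poincar\'e dual to
\begin{equation}\label{dual}
\prod_{a\in I}(\alpha x_a+x)\prod_{b\in J}\gamma y_b,\qquad\text{where }x^2=0 .
\end{equation}
\end{itemize}

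\medskip\noindent\textbf{The case $k=1$.} Only $\ell=1$ contributes, and $2\eta=0$. So the image of $\partial$ is zero, while $\eta u\neq0$.

\medskip\noindent\textbf{The case $k=2$.} The terms with $\ell=1$ again contribute zero. Let $\ell=2$ and $|I|=2m$. We claim that $\Arf(\partial Y_{IJ})=1$ exactly when $m=1$.

Each $V_b$ is a quaternionic line bundle, with a section $v$ that has one transverse zero. The section $(y,[z:w])\mapsto z\,v(y)+w\,jv(y)$ of $V_b\otimes H$ cuts that 4-sphere down to a point. What remains is the curve
\[
C=\{z_a^2\lambda_a=w_a^2\lambda_a'\ \text{ for all } a\in I\}\subset(\CP^1)^{2m}\times\CP^1 .
\]
Here $[z_a:w_a]$ are coordinates on the first factors, and $\lambda_a,\lambda'_a$ are linear forms on the last factor with $4m$ distinct zeros.

The ambient space is simply connected. Hence the spin structure of $C$ is the square root $\cO(m-1)$ of $K_C=\cO(2m-2)$, both pulled back from the last factor. Its Arf invariant is $h^0(C,\cO(m-1))$ modulo $2$ \cite{At}. The curve $C$ is a fibre product of $2m$ double coverings of the last factor, so $\cO_C$ pushes forward to $(\cO\oplus\cO(-1))^{\otimes2m}$. Therefore $h^0=0$ for $m=0$, and for $m\ge1$,
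\[
h^0=\sum_{i=0}^{m-1}(m-i)\binom{2m}{i}=m\binom{2m-1}{m-1}=(2m-1)\binom{2m-2}{m-1}.
\]
This is odd only for $m=1$, which proves the claim.

Let $\deg:F_2\to\Z$ be evaluation of $\sum x_a$. By (\ref{dual}), $\deg\partial Y_{IJ}=\pm m4^m$. This is $4$ modulo $8$ for $m=1$, and $0$ modulo $8$ otherwise. So the homomorphism
\[
4\Arf+\deg:F_2\longrightarrow\Z/8
\]
vanishes on the image of $\partial$. It takes the value $4$ on $\eta^2u$.

\medskip\noindent\textbf{The case $k=3$.} We first show that $\eta^3u\ne0$. Represent $\eta^3$ by $S^3$ with its framing twisted by $12\in\pi_3(SO)$. If $\eta^3u=0$, capping a null-bordism with a disc gives a closed spin 4-manifold $Z$ over $B\times\CP^\infty$ with
\[
\int_Z\tfrac12p_1(Z)=\int_Z\Big(8\sum y_b-8x\sum x_a+\tfrac12dx^2\Big)\pm12 .
\]
The left side is divisible by $24$ by Rochlin's theorem. The integral on the right is divisible by $8$, because $\int_Zx^2$ is even. This is a contradiction.

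Next let $\ell=2$. We show that $\partial Y_{IJ}\in2F_2$. Since $8\mid d$, either $|I|\ge2$ or $J\ne\emptyset$. So (\ref{dual}) is divisible by $8$, and the homology class of $\partial Y_{IJ}$ is even.

Let $\theta:B\to B$ have degree $4$ on each 2-sphere and degree $8$ on each 4-sphere. Then $\theta^*\xi_{2,1}=\xi_{8,8}$ and $\theta_*Y_{IJ}=4^{|I|}8^{|J|}Y_{IJ}$. By naturality, $\Arf(\partial Y_{IJ})=0$.

The Hurewicz map $F_2\to H_2(B\times\CP^\infty)$ is onto, since the twisting bundle is stably trivial as a real bundle over every 2-sphere. Its kernel is generated by $\eta^2u$, by the Atiyah--Hirzebruch spectral sequence. So $\partial Y_{IJ}=2z+\epsilon\eta^2u$ for some $z\in F_2$, and applying $\Arf$ gives $\epsilon=0$.

It follows that $\eta\,\partial Y_{IJ}=0$ when $\ell=2$. Hence the image of $\partial$ in $F_3$ lies in $8\pi_3\cdot u$. This group is killed by $3$, so it does not contain the element $\eta^3u$ of order two. Proposition \ref{key} is proved. \qed

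\subsection{Completion of the proof}

Apply Lemma \ref{product}. The invariant is zero if $n\ge5$ or if some $SW(X_m,\s_m)$ is even. It is also zero if some $d_m$ is odd, since the summands can be numbered so that this $m$ is at least $2$. In all other cases it equals $\iota(\eta^{n-1}u)$.

The number $d_m$ is even exactly when $b^+(X_m)-b_1(X_m)\equiv3\pmod4$. The coefficients of $c$ and $q$ for $X$ are those of the summands, together with zeros. Finally, $2d=n+b^+(X)-b_1(X)$. So the conditions of Proposition \ref{key} are exactly (ii) and (iii). \qed

\section{Proof of Theorem \ref{B}}\label{proofB}

\subsection{The invariant of a covering}\label{cover}

Let $\tilde X\to X$ be a $G$-covering, possibly disconnected, with $G$ finite. Pull back to $\tilde X$ the metric, the spin$^c$ structure, and the family of connections $A$ parametrized by $\Pic(X)$. Let $\mathcal K$ be a closed $G$-invariant complement of the harmonic 1-forms in the coclosed 1-forms on $\tilde X$. For a spinor $\phi$ on $\tilde X$ and $a\in\mathcal K$, put
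\[
\mu^G(A,\phi,a)=\big(D_{A+a}\phi,\ F_A^++d^+a-\sigma(\phi)\big),
\]
where $\sigma$ is the usual quadratic term.

This is the Seiberg--Witten map of $\tilde X$, pulled back to $\Pic(X)$. It is $G\times S^1$-equivariant, and the estimates of \cite{BF} apply to it. So it defines an equivariant stable cohomotopy class $BF^G(X,\s)$. We suspend by the representations that occur in the target. The class does not depend on the metric, on a $G$-invariant perturbation, or on $\mathcal K$, since these choices form convex sets. Facts (F1) and (F2) remain true. In particular, if $BF^G(X,\s)\ne0$, then for every metric on $X$ the equations have a solution on $\tilde X$.

\subsection{Gluing along an orbit of necks}

Two $G$-coverings $\tilde X_1$ and $\tilde X_2$ glue to a $G$-covering $\tilde X$ of $X_1\#X_2$. The $|G|$ necks of $\tilde X$ need not be separating, so (F3) does not apply directly. We adapt Bauer's rotation argument \cite[\S3]{B}, adding a condition on fluxes.

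\begin{prop}\label{glue}
$BF^G(X_1\#X_2,\s_1\#\s_2)=BF^G(X_1,\s_1)\wedge BF^G(X_2,\s_2)$.
\end{prop}

\begin{proof}
\emph{Step 1: a path of maps.} Write $X_j$ as the union of a core, a neck $[-L,L]\times S^3$, and a cap of positive scalar curvature. Only the neck depends on $L$. Let the neck coordinate $t$ increase towards the cap in $X_1$, and towards the core in $X_2$. Identify the two necks and their spinor bundles. Use connections $A$ and gauge transformations that are trivial outside the cores.

Cut $\tilde X_1\sqcup\tilde X_2$ along all the spheres $t=0$, and call the components \emph{pieces}. Fix $\theta\in[0,\pi/2]$. We consider spinors and forms on the pieces with the following matching condition. For each $g\in G$, the pair of sections on the two half-necks $t\le0$ labelled by $g$ is continued across $t=0$ by the pair on $t\ge0$, rotated through the angle $\theta$. For $\theta=0$ these are sections over $\tilde X_1\sqcup\tilde X_2$. For $\theta=\pi/2$, after a change of sign on the pieces containing the caps of $\tilde X_1$, they are sections over $\tilde X\sqcup(G\times S^4)$.

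Let $\Omega^1_\theta$ consist of the 1-forms whose flux $\int *a$ through each boundary sphere of each piece is zero. Let $\Omega^0_\theta$ consist of the functions with integral zero over each piece. Then $d^*$ maps $\Omega^1_\theta$ to $\Omega^0_\theta$. Choose a $G$-equivariant linear map $\pr$ from 1-forms to $H^1(\tilde X_1;\R)\oplus H^1(\tilde X_2;\R)$ that sends closed forms to their classes on the pieces. We take it to be given by integration against closed 3-forms supported in the cores.

Let $\beta$ be a smooth $G$-invariant function on the pieces, with $0\le\beta\le1$, $\beta=1$ on the cores, and $|d\beta|\le2/L$. For $a\in\Omega^1_\theta$ put
\[
\mu_{\theta,\beta}(A,\phi,a)=\big(D_{A+\beta a}\phi,\ F_A^++d^+a-\beta\sigma(\phi),\ d^*a,\ \pr a\big).
\]
Fix such a function $\beta_0$ that vanishes near the cuts and on the pieces containing caps. Consider the following path of equivariant Fredholm maps.
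\begin{itemize}
\item With $\theta=0$, move $\beta$ linearly from $1$ to $\beta_0$.
\item With $\beta=\beta_0$, move $\theta$ from $0$ to $\pi/2$.
\item With $\theta=\pi/2$, move $\beta$ linearly to $1$ on $\tilde X$, keeping it zero on $G\times S^4$.
\end{itemize}

\emph{Step 2: the ends of the path.} For $\theta=0$ or $\pi/2$, the pieces and cuts are the vertices and edges of a graph. The fluxes of a coclosed 1-form are a cycle in this graph. A harmonic form with $\pr a=0$ is exact on each piece. If its fluxes also vanish, it is zero by Stokes' theorem. By the Mayer--Vietoris sequence, harmonic forms therefore correspond bijectively to pairs consisting of a value of $\pr$ and a cycle of fluxes.

It follows that $(d^*,\pr)$ maps $\Omega^1_\theta$ onto $\Omega^0_\theta\oplus H^1(\tilde X_1;\R)\oplus H^1(\tilde X_2;\R)$, and that its kernel is a complement $\mathcal K$ as in Section \ref{cover}. On $G\times S^4$ the final map is a linear isomorphism. Thus the two ends of the path represent the two sides of the proposition.

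\emph{Step 3: a linear estimate.} We claim that for all large $L$, all $\theta$, and all $a\in\Omega^1_\theta$ with $d^*a=0$ and $\pr a=0$,
\begin{equation}\label{linear}
\|a\|_{L^2}\le C\|d^+a\|_{L^2}.
\end{equation}
Here and below, constants are independent of $L$, $\theta$ and $\beta$.

The matching is by a constant orthogonal matrix. So Stokes' theorem and the Bochner formula give
\[
\int|\nabla a|^2+\mathrm{Ric}(a,a)=\|da\|^2=2\|d^+a\|^2 .
\]
On each sphere of a neck, the $dt$-component of $a$ has mean zero, and the Ricci curvature is positive on the other components. The Poincar\'e inequality on $S^3$ then gives
\[
\|a\|^2_{L^2_1}\le C\big(\|d^+a\|^2_{L^2}+\|a\|^2_{L^2(\text{cores and caps})}\big).
\]

If (\ref{linear}) failed, we would have a sequence with $L\to\infty$, $\|a\|_{L^2}=1$ and $\|d^+a\|_{L^2}\to0$. A subsequence would converge locally to a non-zero form $a$ on the pieces, now with infinite cylindrical ends. This form is square integrable, closed and coclosed, with zero fluxes and $\pr a=0$. So $a=dh$ on each piece.

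Truncate the ends at distance $R$. In Stokes' formula for $\int|dh|^2$, the boundary terms do not change if we subtract from $h$ its mean on each boundary sphere, since the fluxes vanish. They are therefore bounded by $C$ times the integral of $|a|^2$ over these spheres. This tends to zero along a sequence $R\to\infty$. Hence $a=0$, a contradiction.

\emph{Step 4: bounds on the zeros.} At a zero of $\mu_{\theta,\beta}$, the Weitzenb\"ock formula for $A+\beta a$ gives
\[
\Delta|\phi|^2+\tfrac s2|\phi|^2+\tfrac12\beta^2|\phi|^4\le C_0|d\beta||a||\phi|^2 .
\]
Let $4\kappa>0$ be the minimum of the scalar curvature $s$ on the necks and caps. Suppose that $C_0|d\beta||a|\le\kappa$. Then $\Delta|\phi|^2+\kappa|\phi|^2\le0$ outside the cores.

The sum of $|\phi|^2$ over two matched necks satisfies this inequality across the cut. By the maximum principle, it is at most
\[
2\sup|\phi|^2\cdot\cosh(\sqrt\kappa\,t)/\cosh(\sqrt\kappa\,L).
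\]
So for large $L$ a positive maximum of $|\phi|^2$ is not attained on a cut. It is then attained on a core, where it is at most $\max(-s)$.

These two bounds control $d^+a=\beta\sigma(\phi)-F_A^+$ uniformly in $C^0$ and in $L^2$. By (\ref{linear}) and interior elliptic estimates, $|a|\le U$ for a constant $U>0$.

Now choose $L$ so large that $4C_0U/L\le\kappa$. Then every zero with $|a|\le2U$ satisfies $|a|\le U$. At the ends of the path $d\beta=0$, so every zero there satisfies $|a|\le U$. Elliptic bootstrapping bounds the Sobolev norms of all these zeros by a number $R$.

The bounded invariant region given by $|a|<2U$ and $\|(\phi,a)\|<2R$ thus contains all zeros at both ends of the path, and no zero ever meets its boundary. As in \cite[\S3]{B}, the two ends define the same class.
\end{proof}

\subsection{Free $G$-manifolds in twisted bordism}

We write $Z^\gamma$ for the Thom $G$-spectrum of a virtual $G$-bundle $\gamma$ over $Z$, and $\C[G]$ for the regular representation. The next lemma uses the power maps of Adams \cite{Ad}.

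\begin{lem}\label{inject}
Let $G$ be an abelian $p$-group with $p>n$, and let $Z$ be a finite $G$-complex. Let $\tau=\sum n_i(L_i-1)\otimes\C[G]$, where the $L_i$ are complex $G$-line bundles and $n_i\in\Z$. Then
\[
\pi^G_{n-1}(EG_+\wedge Z^{-\tau})\longrightarrow\pi_{n-1}^G(Z^{-\tau})
\]
is injective after localization at $p$.
\end{lem}

\begin{proof}
Each fibre of $\tau$ is zero as a virtual representation of the stabilizer. So $Z^{-\tau}$ has a cell $G/K_+\wedge S^j$ for each cell $G/K\times D^j$ of $Z$. Neither group changes if we replace $Z$ by its $n$-skeleton, and we do so.

Let $\mathcal J$ be the set of $\delta\in K_G(Z)$ such that $Z^{\gamma+\delta}$ and $Z^\gamma$ are $p$-locally equivalent for all $\gamma\in K_G(Z)$. It is a subgroup.

Let $L$ be a $G$-line bundle, and let $k>0$ be prime to $p$. The $k$-th power permutes the characters $\lambda$ of $G$. So the fibrewise $k$-th powers $\lambda\otimes L\to\lambda^k\otimes L^k$ combine to a proper $G$-map
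\[
L\otimes\C[G]\longrightarrow L^k\otimes\C[G].
\]
For each subgroup $K$, the $K$-fixed parts of the two bundles have equal rank, and the map between their fibres has degree a power of $k$. The induced map of Thom spectra is thus a $p$-local equivalence on all geometric fixed points. Hence $(L^k-L)\otimes\C[G]\in\mathcal J$.

Tensoring with $\C[G]$ is restriction to the trivial group followed by induction. Non-equivariantly $(1-L)^n=0$, because $\dim Z<2n$. Therefore $(1-L)^n\otimes\C[G]=0$ in $K_G(Z)$. Expanding this identity gives
\[
(1-L)\otimes\C[G]=\sum_{k=1}^n(-1)^{k-1}\binom nk(L^k-L)\otimes\C[G].
\]
The right side lies in $\mathcal J$, since $n<p$.

So $\tau\in\mathcal J$, and $Z^{-\tau}$ is $p$-locally equivalent to the suspension spectrum of $Z_+$. For a suspension spectrum, the map in the lemma is split injective by the tom Dieck splitting \cite[II.7]{tD}.
\end{proof}

\subsection{Completion of the proof}

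\emph{Removing $N$.} Over a point of $\Pic(N)$, the map $\mu^G$ of $N$ is the $G$-indexed power of the ordinary Seiberg--Witten map of $N$. The ordinary map has Dirac index zero and is a linear isomorphism on fixed points. It is therefore an $S^1$-equivalence \cite[Proposition 4.1]{B}, and its power is a $G\times S^1$-equivalence. By Proposition \ref{glue}, it remains to show that $\bigwedge_mBF^G(X_m,\s_m)\ne0$.

\emph{The zero set.} By (H), $\Pic(X_m)=\Pic(\tilde X_m)$. So $\mu^G$ for $X_m$ is the entire Seiberg--Witten map of $\tilde X_m$. Taubes \cite{T} showed that, for the canonical spin$^c$ structure and a suitable large perturbation, the moduli space of a symplectic 4-manifold is a single regular irreducible point. On $\tilde X_m$, both the perturbation and this solution are pulled back from $X_m$.

The twist by $\chi_m$ changes only the action of $G$ on spinors. The zero set for $(X_m,\s_m)$ is thus a circle on which $(g,z)\in G\times S^1$ acts as multiplication by $\chi_m(g)z$. By (F2), the smash product is represented by a map $f:V\to W$ over $T=\prod\Pic(X_m)$ whose zero set is transverse and is the product of these circles.

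The quotient of this zero set by $S^1$ is a torus $\mathcal M$ of dimension $n-1$. The group $G$ acts freely on $\mathcal M$, by translation through $(\chi_2,\dots,\chi_n)$. The classifying map $\mathcal M/G\to BG$ is a product of $n-1$ essential circles in $B\Z/p$. By the K\"unneth formula,
\begin{equation}\label{nonzero}
[\mathcal M/G]\ne0\quad\text{in }H_{n-1}(BG;\Z/p).
\end{equation}

\emph{The twisting.} Let $\xi\in K(T)$ be the index for $X=\#X_m$, of rank $d=\sum d_m$. The isotypic parts of $V_\C-W_\C$ are indices of flat twists of the Dirac operators on the $X_m$. They all have the Chern character of $\xi$. Hence $V_\C-W_\C=\xi\otimes\C[G]$.

Since $G$ acts freely on $\tilde X_m$, the virtual representation $H^0-H^1+H^+$ of $\tilde X_m$ is $2d_m\R[G]$. By (H), $G$ acts trivially on $H^0$ and $H^1$. Summing over $m$ gives, as real representations,
\[
W_\R-V_\R=d\,\C[G]+(b_1(X)-n)\R .
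\]

Let $V_{\rm irr}$ be the complement of the $S^1$-fixed set in $V$, and put $\bar V=V_{\rm irr}/S^1$. The map $f$ defines a $G$-equivariant section of $E=V_{\rm irr}\times_{S^1}W$, with zero set $\mathcal M$. Let $H=V_{\rm irr}\times_{S^1}\C$. The two formulas above give
\[
T\bar V-E=\tau+(n-1)\R,\qquad\tau=(\xi\otimes H-d)\otimes\C[G].
\]
Since $\xi$ is an integer combination of line bundles, with coefficients adding up to $d$, the class $\tau$ has the form required in Lemma \ref{inject}.

\emph{The contradiction.} Suppose that $f$ is null-homotopic, after suspension if necessary. We have $b^+(X)\ge b_1(X)+2$. So for every subgroup $K\subset G$,
\[
\dim\big(T\times V_\R^K\times[0,1]\big)<\dim V_\R^K+b^+(X)\le\dim W_\R^K .
\]
By general position and induction over orbit types, we may assume that the null-homotopy has no zeros fixed by $S^1$. It then gives a homotopy of sections of $E$, with compact zero set, that ends at a nowhere vanishing section.

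Let $Z\subset\bar V$ be a compact invariant codimension zero submanifold containing all these zeros in its interior. The Pontryagin--Thom class of the section lies in $\pi^G_{n-1}(Z^{-\tau})$, and the homotopy shows that it is zero.

Since $\mathcal M$ is a transverse zero set with a free action, this class is the image of a class $[\mathcal M]\in\pi_{n-1}^G(EG_+\wedge Z^{-\tau})$. The latter group is a bordism group of oriented free $G$-manifolds, and dividing by $G$ maps it to $H_{n-1}(BG;\Z/p)$. By (\ref{nonzero}), $[\mathcal M]$ is non-zero after localization at $p$. This contradicts Lemma \ref{inject}. \qed

\section{Applications}\label{apps}

\subsection{Sums of four or more manifolds}

\begin{proof}[Proof of Corollary \ref{conj}]
The torus $T^4$ is admissible and has $Q^{1234}=\pm1$. By Theorem \ref{A}, every four-fold sum as in that theorem with a summand $T^4$ has zero invariant. So does every sum of five or more summands.

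Now take an arbitrary spin$^c$ structure on a sum of copies of $K3$ and $T^4$, and suppose that its invariant is non-zero. By (F3), each summand has a non-zero invariant. Hence the equations on that summand have a solution for a Ricci-flat metric. This forces $c_1^+=0$, so the expected dimension $c_1^2/4$ is at most zero. It cannot be negative, by (F1) and a generic perturbation. So Theorem \ref{A} applies, and the invariants of $3K3\#T^4$ and $\#^4T^4$ vanish for all spin$^c$ structures.

A primary Kodaira surface is symplectic, with $b^+=2$, $b_1=3$ and $c_1=0$. Four copies satisfy (ii) and (iii).

Finally, let $Y$ be a double covering of $\Sigma_g\times\CP^1$ branched along a smooth curve in $|2\mathcal L|$. Here $\mathcal L$ has large even degree $a$ on $\Sigma_g$ and degree $10$ on $\CP^1$. Then $Y$ is a minimal surface of general type, and $\chi(\cO_Y)=9a+8(g-1)$ is even. All of $H^1(Y;\Z)$ is pulled back from $\Sigma_g$, and the fibres have genus $9$. Thus $b_1=2g$, $Q^{ijkl}=0$ and $S^{ij}\in\{0,\pm8\}$. Four copies of $Y$ satisfy (ii) and (iii).
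\end{proof}

Kato, Kishimoto, Nakamura and Yasui \cite{KKNY} show that a symplectic 4-manifold with $b^+\ge2$ has $BF=0$ whenever the expected dimension is non-zero. Combined with their result and (F3), Theorem \ref{A} decides the vanishing of $BF$ for \emph{every} spin$^c$ structure on a connected sum of such manifolds.

\subsection{The Yamabe invariant}

We first produce coverings that satisfy (H).

\begin{lem}\label{groups}
Let $p>n$ be a prime. Suppose that each $\pi_1(X_m)$ has a finite index subgroup that is a product of two orientable surface groups of genus at least two. Then there are connected finite coverings $Y_m\to X_m$, all of the same degree, that satisfy {\rm(H)}.
\end{lem}

\begin{proof}
A surface group has subgroups of every finite index. So we can choose subgroups $\pi\times\pi'\subset\pi_1(X_m)$ whose index does not depend on $m$ and whose factors have genus at least $2(n-1)$.

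Let $K$ be the product of $n-1$ Heisenberg groups of order $p^3$. Its centre is $G=[K,K]\cong(\Z/p)^{n-1}$. It has $2(n-1)$ generators, so there are surjections $\rho:\pi\to K$ and $\rho':\pi'\to K$. Put
\[
\Lambda=\{(v,w):\rho(v)\rho'(w)^{-1}\in G\},\qquad\Lambda'=\{(v,w):\rho(v)=\rho'(w)\}.
\]
Since $G$ is central, $(v,w)\mapsto\rho(v)\rho'(w)^{-1}$ is a homomorphism from $\Lambda$ onto $G$ with kernel $\Lambda'$. The index of $\Lambda$ in $\pi\times\pi'$ is $|K/G|$, which does not depend on $m$.

The group $\Lambda'$ is an extension of $K$ by $\ker\rho\times\ker\rho'$. Therefore
\[
H^1(\Lambda';\Q)=H^1(\ker\rho;\Q)^K\oplus H^1(\ker\rho';\Q)^K=H^1(\pi\times\pi';\Q).
\]
So the inclusions $\Lambda'\subset\Lambda\subset\pi\times\pi'$ are isomorphisms on $H_1(\,\cdot\,;\Q)$.

The elements $(v,1)$ with $v\in[\pi,\pi]$ lie in $\Lambda$ and map onto $G$. By the previous paragraph, they are torsion in $H_1(\Lambda;\Z)$. Hence $H_1(\Lambda';\Z)\to H_1(\Lambda;\Z)$ is onto modulo torsion. As the ranks agree, it is an isomorphism modulo torsion. Take for $Y_m$ the covering with group $\Lambda$.
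\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take coverings $Y_m\to X_m$ of a common degree $k$ that satisfy (H). Under the first hypothesis we take $k=1$. Each $Y_m$ is a minimal surface of general type, so it is symplectic and $b^+-b_1=2\chi(\cO_{Y_m})-1>0$.

These coverings and the trivial covering of $N$ glue to a $k$-fold covering of $M$ of the form $M'=(\#Y_m)\#N'$. Here $N'$ is a sum of copies of $N$ and $S^1\times S^3$, so $b^+(N')=0$. By Donaldson's diagonalization theorem, $N'$ has a spin$^c$ structure $\mathfrak t$ with $c_1(\mathfrak t)^2=-b_2(N')$.

Pull a given metric on $M$ back to $M'$, and put $w=\sum c_1(Y_m)$. By the parallelogram law, after conjugating $\mathfrak t$ if necessary, the class $w'=w+c_1(\mathfrak t)$ satisfies
\[
\|(w')^+\|^2\ge\|w^+\|^2\ge w^2=k\sum c_1^2(X_m).
\]
By Theorem \ref{B}, the unperturbed equations have a solution on the $G$-covering of $M'$, in a spin$^c$ structure whose real Chern class is the pullback of $w'$. Any solution implies $\int s^2\ge32\pi^2\|c_1^+\|^2$ \cite{L}. Dividing by the total degree $k|G|$ gives the stated inequality on $M$.

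Let $\mathcal I$ denote the infimum of $\int s^2$ over all metrics. We use four known facts, collected in \cite{IL}:
\begin{itemize}
\item $\mathcal I$ is subadditive under connected sum.
\item $\mathcal I=0$ if there is a metric with $s\ge0$.
\item $\mathcal I=32\pi^2c_1^2$ for a minimal surface of general type.
\item $\mathcal Y=-\sqrt{\mathcal I}$ whenever $\mathcal I>0$.
\end{itemize}
The first three show that our lower bound equals $\mathcal I(M)$ when $N$ has a metric with $s\ge0$. The fourth gives $\mathcal Y(M)$. Finally, $c_1^2(\Sigma_g\times\Sigma_h)=8(g-1)(h-1)$.
\end{proof}

For an example under the first hypothesis, take two Godeaux surfaces, each the quotient of a quintic by a free action of $\Z/5$. Their connected sum has $\mathcal Y=-8\pi$. Yet, by Theorem \ref{A}, the ordinary invariant of the sum of the canonical structures vanishes, both for these surfaces and for the two quintics.

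\section{Concluding remarks}\label{final}

Theorem \ref{A} decides when the stable cohomotopy invariant vanishes. Vanishing does not imply that the equations are unsolvable for some metric, and Theorem \ref{C} shows that the curvature bound can hold well beyond the range of Theorem \ref{A}.

It is natural to expect the formula of Theorem \ref{C} for all minimal surfaces of general type. We have not proved this. Our argument needs the torsion in first homology supplied by (H), and it gives nothing for simply connected summands. For five or more of those, Theorem \ref{A} shows that the invariant of the sum of the canonical structures cannot provide a proof either.

\end{document}
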